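# Diagonalization of an anisotropic 2-D inhomogeneous model related to the Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Shastry's $R$ matrix by three anisotropy parameters, which break the conservation of particle number. For the two-parameter extension in which one particle number survives, we derive the eigenvalues and eigenvectors of the inhomogeneous twisted transfer matrix and prove that they are complete for generic parameters. The charge rapidities lie on an elliptic curve. The model of Yue and Deguchi is the isotropic case.

## 1 Introduction

The 1-D Hubbard model is the standard solvable model of correlated electrons. Lieb and Wu [1] found its Bethe Ansatz equations, and Shastry [2] related it to two coupled six-vertex models. Shiroishi and Wadati [3] proved the Yang-Baxter equation for Shastry's $R$ matrix, which makes an inhomogeneous 2-D model possible. Yue and Deguchi [4] obtained the eigenvalues of its twisted transfer matrix by the analytic Bethe Ansatz, in which their general form is postulated. Such eigenvalues were later derived algebraically [5] and explained by $su(2|2)$ symmetry [6], and a separated basis was constructed in [7].

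The deformations of Shastry's matrix in [8, 9] conserve both particle numbers, so a reference state is available. Less is known when pairs can be created. Martins [10] treated a pairing chain built from special eight-vertex layers, and Melikyan [11] took steps towards coupling general free-fermion layers. De Leeuw, Paletta and Pozsgay [12] found an elliptic $R$ matrix for a chain with pair creation. They suggested that a larger family might contain it together with the chain of [3].

In this paper we construct such a family. We write each site as four Majorana fermions and give each flavour its own shift of the elliptic spectral parameter. We then diagonalize the inhomogeneous twisted transfer matrix when two of the four shifts coincide. This extends the eigenvalue formula of [4] by two parameters, and the derivation postulates nothing about the eigenvalues. To our knowledge, both the general $R$ matrix and this solution are new.

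## 2 Model

Each line $j$ of the lattice carries a spectral parameter $w_j$ and four Majorana operators, with $\{\gamma_i^\alpha,\gamma_j^\beta\}=2\delta_{ij}\delta^{\alpha\beta}$. Fix a modulus $k\ne0,\pm1$ and shifts $\delta_1,\dots,\delta_4$. Put $f(w)=\sqrt k\,\mathrm{sn}(w,k)$ and define $x_\alpha(w)$ by

$$\frac{z}{x_\alpha^2}=y_\alpha:=f(w+\delta_\alpha),\qquad z=x_1x_2x_3x_4 .\tag{1}$$

Thus $z^2=y_1y_2y_3y_4$, and $w$ runs over a finite cover of an elliptic curve. The $R$ matrix is

$$R_{12}=E^1E^2E^3E^4+f(w_1-w_2)\,O^1O^2O^3O^4,\tag{2}$$

$$E^\alpha=x_\alpha(w_2)\gamma_1^\alpha-x_\alpha(w_1)\gamma_2^\alpha,\qquad O^\alpha=1-x_\alpha(w_1)x_\alpha(w_2)\gamma_1^\alpha\gamma_2^\alpha .$$

**Theorem 1.** For arbitrary shifts,
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.\tag{3}$$

*Proof.* Regrouping the factors by flavour produces no signs. For one flavour put $\xi_j=x(w_j)\gamma_j$, $\zeta_j=\xi_j^{-1}$ and $\omega_j=\xi_j^2$. Then $O_{ij}=1-\xi_i\xi_j$ and $E_{ij}=x(w_i)x(w_j)\hat E_{ij}$, with $\hat E_{ij}=\zeta_i-\zeta_j$.

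A triple product with an even number of $O$'s is the same in both orders:

- For $\hat E\hat E\hat E$, three linearly dependent vectors multiply to a vector.
- For $\hat EOO$, use that $\hat E_{12}$ commutes with $(\xi_1+\xi_2)\xi_3$ and anticommutes with $\xi_1\xi_2$. The product $OO\hat E$ is similar.
- Both orders of $O\hat EO$ equal $\hat E_{13}+(\zeta_1\xi_3-\xi_1\zeta_3)\xi_2+\omega_2(\xi_1-\xi_3)$.

The other products are combinations of
$$p=1-\xi_1\xi_2-\xi_1\xi_3-\xi_2\xi_3,\qquad q=1+\zeta_1\zeta_2-\zeta_1\zeta_3+\zeta_2\zeta_3 .$$
Multiplying out gives

$$\begin{aligned}O_{12}\hat E_{13}\hat E_{23}&=p/\omega_3\pm q,&\hat E_{12}O_{13}\hat E_{23}&=-p/\omega_2\pm q,\\ \hat E_{12}\hat E_{13}O_{23}&=p/\omega_1\pm q,&O_{12}O_{13}O_{23}&=p\mp\omega_1\omega_2\omega_3\,q,\end{aligned}\tag{4}$$

where the lower signs refer to the reversed order. Hence the difference of the two sides of (3) is a combination of the products $\prod_{\alpha\in I}p^\alpha\prod_{\alpha\notin I}q^\alpha$ with $|I|$ odd. Put $f_{ij}=f(w_i-w_j)$ and $\eta_j=z(w_j)/\prod_{\alpha\in I}x_\alpha(w_j)^2$. The coefficient belonging to $I$ vanishes if

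$$f_{12}\eta_3-f_{13}\eta_2+f_{23}\eta_1=f_{12}f_{13}f_{23}\,\eta_1\eta_2\eta_3 .\tag{5}$$

By (1), $\eta=y_\alpha$ for $I=\{\alpha\}$, and $\eta=1/y_\alpha$ for the complementary set. Since $1/f(w)=f(w+iK')$, in all eight cases $\eta_j=f(w_j+\delta)$ for some $\delta$.

Equation (5) is then a classical identity for sn. Indeed, the difference of its sides is elliptic in $w_1$. Its three residues vanish because $f(w)f(w+iK')=1$, and it changes sign under $w_1\to w_1+2K$. ∎

At $w_1=w_2$ the matrix (2) is proportional to the graded permutation. Let $\bar O$ be $O$ with the sign of its second term reversed. The relation $E\bar O=OE$ shows that $R_{12}R_{21}$ is a scalar. Therefore the matrices

$$t(w)=\mathrm{Tr}_a\,T_a(w),\qquad T_a(w)=D_aR_{a1}(w,w_1)\cdots R_{aL}(w,w_L)\tag{6}$$

commute for any even twist $D$ with $[D_aD_b,R_{ab}]=0$. The trace deletes all monomials containing some $\gamma_a^\alpha$ and multiplies the rest by the dimension of the line.

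Write $x_\alpha=e^{i\lambda_\alpha}$, and let a dot denote $d/dw$. At $w=w_j=w_0$ we find $\dot t\,t^{-1}=H+\frac{iL}2\sum_\alpha\dot\lambda_\alpha$, where

$$H=\sum_{j=1}^L\Big[\frac i2\sum_\alpha\dot\lambda_\alpha\,\gamma^\alpha_{j-1}\gamma^\alpha_j+\sqrt k\prod_\alpha\big(\cos\lambda_\alpha\,\gamma^\alpha_{j-1}+i\sin\lambda_\alpha\,\gamma^\alpha_j\big)\Big]\tag{7}$$

and $\gamma_0=-D_L\gamma_LD_L^{-1}$. The five numbers $k,\lambda_1,\dots,\lambda_4$ are free. The hopping amplitudes follow from $y_\alpha=e^{i\theta_\alpha}$:

$$\theta_\alpha=\sum_\beta\lambda_\beta-2\lambda_\alpha,\qquad \dot\theta_\alpha^2=1+k^2-2k\cos2\theta_\alpha,\qquad \dot\lambda_\alpha=\tfrac14\sum_\beta\dot\theta_\beta-\tfrac12\dot\theta_\alpha .$$

The bulk terms are Hermitian for $0<k<1$ and small imaginary $\lambda_\alpha$.

Suppose that all shifts are equal, so that $\lambda_\alpha=\mu$. Put $U=8\sqrt k/(1-k)$, $\sinh2h=\frac U4\sin2\mu$ and $\cosh2h=2\dot\mu/(1-k)$. The addition theorem gives

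$$f(w_1-w_2)=\tanh(h_1-h_2)\,\frac{\cos(\mu_1-\mu_2)}{\cos(\mu_1+\mu_2)}.\tag{8}$$

Then (2) is the fermionic form of Shastry's matrix, and (7) is proportional to the hamiltonian of [3, 4]. Both statements hold up to a gauge transformation that shifts the twists.

The two-site interaction of [12] factorizes, after a Jordan-Wigner transformation, as $(\kappa_0\gamma_1^1-\gamma_2^1)(\gamma_1^2-\kappa_0\gamma_2^2)$ in each layer, with a constant $\kappa_0$. That chain is thus the case $\lambda_1=\lambda_3=\lambda_2+\frac\pi2=\lambda_4+\frac\pi2$ of (7).

## 3 Diagonalization

From now on $\delta_1=\delta_2$ and $x_1=x_2$. We set $\gamma^1=c+c^\dagger$, $\gamma^2=i(c-c^\dagger)$ and $n=c^\dagger c$. The number $N_\uparrow=\sum n_j$ is conserved. Flavours 3 and 4 form the down-spin fermion, whose number is not conserved when $\delta_3\neq\delta_4$.

The twist is $D=\vartheta^nD_\downarrow$, with $\vartheta$ arbitrary. We take $D_\downarrow=1$ (put $\varepsilon=1$) or $D_\downarrow=-i\gamma^3\gamma^4$ (put $\varepsilon=-1$). We abbreviate

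$$s=x_1^2,\qquad y=x_3x_4=y_1,\qquad \rho=x_3/x_4,\qquad\text{so that}\quad y_3=s/\rho,\quad y_4=s\rho .$$

A prime refers to the second line of a vertex, and traces below are over the down-spin part.

Label a line by $\sigma=+$ if $n=0$ and by $\sigma=-$ if $n=1$. Put $\mathsf E=E^3E^4$ and $\mathsf O=O^3O^4$. The up-spin diagonal blocks of (2) are

$$R^{\sigma\sigma'}=A\,\mathsf E+B\,\mathsf O,\qquad A=-i(\sigma s'+\sigma's),\qquad B=f(w-w')(1+\sigma\sigma'ss').\tag{9}$$

The remaining terms are $Vc_1^\dagger c_2+\tilde Vc_2^\dagger c_1$, with $V,\tilde V=-2x_1x_1'\,(i\mathsf E\pm f(w-w')\mathsf O)$.

At $w=w'$ we have $R^{-+}=0$, while $R^{++}=V=\tilde V=-R^{--}$ is a multiple of the down-spin permutation $\Pi$. The inverse of $R^{-+}$ is $(-A\mathsf E+B\bar{\mathsf O})/\Delta$, where

$$\Delta(w,w')=f(w-w')^2(1-ss')^2\prod_{\alpha=3,4}(1+x_\alpha^2x_\alpha'^2)-(s-s')^2\prod_{\alpha=3,4}(x_\alpha^2+x_\alpha'^2).\tag{10}$$

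**The up-spin level.** The model has no product reference state. We use instead the whole space $F$ of states without up spins, which has dimension $2^L$, together with matrix-valued creation operators as in [13].

Write $T_a=\mathcal A_a(1-n_a)+\mathcal D_an_a+\mathcal B_ac_a+c_a^\dagger\mathcal C_a$. On $F$, the operators $\mathcal A_a$ and $\mathcal D_a$ reduce to

$$T^+_a=D_\downarrow R^{++}_{a1}\cdots R^{++}_{aL},\qquad T^-_a=\vartheta D_\downarrow R^{-+}_{a1}\cdots R^{-+}_{aL}.$$

Three matrix elements of $R_{ab}T_aT_b=T_bT_aR_{ab}$ give

$$\begin{aligned}R^{++}_{ab}\mathcal B_a\mathcal B_b&=-\mathcal B_b\mathcal B_aR^{--}_{ab},\\ \mathcal A_a\mathcal B_b&=R^{++}_{ba}\mathcal B_b\mathcal A_a(R^{-+}_{ba})^{-1}+\mathcal B_a\mathcal A_b\Theta_{ab},\\ \mathcal D_a\mathcal B_b&=(R^{-+}_{ab})^{-1}\mathcal B_b\mathcal D_aR^{--}_{ab}+\Theta_{ab}\mathcal B_a\mathcal D_b .\end{aligned}\tag{11}$$

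Here $\Theta_{ab}=(R^{-+}_{ab})^{-1}V_{ab}=-\tilde V_{ba}(R^{-+}_{ba})^{-1}$. The two expressions agree because $R_{ab}R_{ba}$ is a scalar.

Take lines $b_1,\dots,b_M$ with parameters $v_1,\dots,v_M$, and assume:

(i) $R$, $R^{++}$, $R^{--}$ and $R^{-+}$ are invertible between any two of these lines.

(ii) $x_\alpha(v_m)^4\neq0,1,\infty$, and the zero of $\Delta(w,v_m)$ at $w=v_m$ is exactly double.

Let $\mathcal N$ be the graded tensor product of $F$ with the down-spin Clifford algebra of these lines. Its dimension is $2^{L+2M}$. For $\Phi\in\mathcal N$ of parity $\varpi=\pm1$, define

$$\Psi(\Phi)=\mathrm{Tr}_{b_1\dots b_M}[\mathcal B_{b_1}\cdots\mathcal B_{b_M}\Phi].\tag{12}$$

Apply $t(w)$ and move $\mathcal A_a$ and $\mathcal D_a$ to the right. The first terms in (11) give $\Psi\big((\tau^++\tau^-)\Phi\big)$, where

$$\tau^\sigma(w)\Phi=\mathrm{Tr}_a[T^\sigma_a\mathsf L^\sigma_a\,\Phi\,\mathsf N^\sigma_a],\tag{13}$$

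$$\begin{aligned}\mathsf L^+_a&=(R^{-+}_{b_Ma})^{-1}\cdots(R^{-+}_{b_1a})^{-1},&\mathsf N^+_a&=R^{++}_{b_1a}\cdots R^{++}_{b_Ma},\\ \mathsf L^-_a&=R^{--}_{ab_M}\cdots R^{--}_{ab_1},&\mathsf N^-_a&=(R^{-+}_{ab_1})^{-1}\cdots(R^{-+}_{ab_M})^{-1}.\end{aligned}$$

In each unwanted term, $\mathcal B(w)$ replaces some $\mathcal B(v_m)$. For $m=1$ and $b=b_1$ the contribution is $\mathrm{Tr}[\mathcal B_a\mathcal B_{b_2}\cdots\mathcal B_{b_M}\,\mathcal U(\Theta_{ab})\Phi]$, with

$$\mathcal U(\Theta)\Phi=\mathrm{Tr}_b\big[T^+_b\mathsf L^+_b\,\Theta\Phi\,\mathsf N^+_b+T^-_b\mathsf L^-_b\,\Phi\Theta\,\mathsf N^-_b\big].\tag{14}$$

In (14), $\mathsf L_b$ and $\mathsf N_b$ are formed with the lines $b_2,\dots,b_M$.

Exchanging two neighbouring lines leaves $\Psi$ unchanged if $\Phi$ is replaced by $-R^{--}\Phi(R^{++})^{-1}$. This map intertwines the $\tau^\sigma$, by the diagonal elements of (3) in the states $+++$, $-++$, $--+$ and $---$. The contribution of any $m$ is therefore given by (14) after $b_m$ has been moved to the front.

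This symmetry argument is justified as follows. The exchange relation between $a$ and all $M$ lines at once expresses the unwanted part of $\mathcal A_a\mathcal B\cdots\mathcal B$ through a one-hole state of these lines, which is covariant under reordering. The $M$ one-hole states that produce $\mathcal B\cdots\mathcal B\mathcal A_{b_m}$ are triangular in the position of the hole, with invertible products of $R^{-+}$ on the diagonal (compare [14]). The expansion in them is thus unique. For $\mathcal D$ one uses one-particle states.

Every even $\Theta$ is a sum of terms $g\Pi_{ab}g'$, with $g,g'$ on line $a$ and of equal parity. For such a term,
$$\mathcal U(g\Pi g')\Phi=\varpi^{|g|}\,g\,(\mathcal U(\Pi)\Phi)\,g' .$$
So $\mathcal U(\Pi)\Phi=0$ removes the unwanted term for all $w$.

Let $\Theta_0$ be the residue of $\Theta_{ab}$ at $w=v_1$. The values of the blocks at equal parameters give, separately for the two terms,

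$$\operatorname*{Res}_{w=v_1}(\tau^++\tau^-)\Phi=-\,\mathcal U(\Theta_0)\Phi\,\big|_{a\to b}.\tag{15}$$

The map from $\mathcal U(\Pi)\Phi$ to $\mathcal U(\Theta_0)\Phi$ is invertible. It is obtained from $\Theta_0\Pi^{-1}\propto-\dot A\mathsf E+\dot B\bar{\mathsf O}$ by replacing $\gamma_b$ with signed right multiplications, which square to $-1$. Its product with the same substitution in $\dot A\mathsf E+\dot B\mathsf O$ is $k(1-s^2)^2(1-x_3^4)(1-x_4^4)$, which is non-zero by (ii).

Hence a joint eigenvector of $\tau^\pm$ gives an eigenvector of $t(w)$ whenever the sum of its two eigenvalues has no pole at any $v_m$.

**The down-spin level.** The blocks (9) are free-fermion eight-vertex matrices [15]. Put

$$\beta=f(\delta_4-\delta_3),\qquad G=2\beta^2+2\,\mathrm{cn}(\delta_4-\delta_3)\,\mathrm{dn}(\delta_4-\delta_3),\qquad Q(w)=i\beta\,(s^{-1}-s),$$

and assume $G\neq\pm2$. The addition theorem and a case of (5) read

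$$y_3^2+y_4^2=\beta^2(1+y_3^2y_4^2)+(G-2\beta^2)y_3y_4,\qquad y_3y_4'-y_3'y_4=\beta f(w-w')(1-s^2s'^2).$$

They imply, for every block,

$$Q^2+\rho^2+\rho^{-2}=G,\qquad \frac BA=\frac{\rho/\rho'-\rho'/\rho}{\sigma Q+\sigma'Q'}.\tag{16}$$

Let $X=(u,Y)$ be a point of the elliptic curve $Y^2=u^2+u^{-2}+G$. For a line with data $(w,\sigma)$ define

$$r=\frac{Y+\sigma Q}{u\rho+1/(u\rho)},\qquad \kappa_\sigma(w,X)=y\,r,\qquad K_\sigma(w,X)=\frac{1-\kappa_\sigma}{1+\kappa_\sigma},\tag{17}$$

$$J=\frac{(x_3-\kappa_\sigma/x_3)\gamma^3+u\,(x_4-\kappa_\sigma/x_4)\gamma^4}{1+\kappa_\sigma}.$$

The function $K_\sigma$ has degree two on the curve. It is inverted by the involution $X^*=(-u,Y)$, which has no fixed point. We claim that

$$R^{\sigma\sigma'}_{12}(K_2J_1+J_2)=(J_1+K_1J_2)R^{\sigma\sigma'}_{12},\tag{18}$$

where the subscripts now denote lines.

To see this, take one flavour and put $j_i=\xi_i-\kappa_i\zeta_i$ and
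$$\psi=(1-\kappa_2)j_1+(1+\kappa_1)j_2,\qquad \psi'=(1+\kappa_2)j_1+(1-\kappa_1)j_2 .$$
Then

$$\hat E\psi+\psi'\hat E=2\Big(\frac{\kappa_2}{\omega_2}-\frac{\kappa_1}{\omega_1}\Big)O,\qquad O\psi-\psi'O=-2(\omega_1\omega_2-\kappa_1\kappa_2)\hat E .$$

So (18) reduces to

$$A(\rho r'-\rho'r)=-Bu\,(1-\rho\rho'rr')\tag{19}$$

and to its image under $(\rho,\rho',u,B)\to(1/\rho,1/\rho',1/u,-B)$. This substitution preserves (16) and $r$, so it suffices to check (19). After clearing denominators, only the coefficients of $uY$, $u$ and $u^{-1}$ remain, and each vanishes by (16).

For a row of lines put $\mathbf K=\prod_iK_i$ and $\mathbf J=\sum_iK_1\cdots K_{i-1}J_i$. We use two rows:

- $\mathbf K,\mathbf J$ refer to the sites $1,\dots,L$ with label $+$, followed by $b_M,\dots,b_1$ with label $-$.
- $\tilde{\mathbf K},\tilde{\mathbf J}$ refer to $b_M,\dots,b_1$ with label $+$.

Put $\mathsf M=T^\sigma_a\mathsf L^\sigma_a$ and $\mathsf N=\mathsf N_a^\sigma$. Iterating (18) gives, for both values of $\sigma$,

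$$\mathsf M(\mathbf KJ_a+\mathbf J)=(\varepsilon J_a+K_a\mathbf J)\mathsf M,\qquad \mathsf N(J_a+K_a\tilde{\mathbf J})=(\tilde{\mathbf K}J_a+\tilde{\mathbf J})\mathsf N .$$

Define $\mathcal J(X)\Phi=\mathbf J\Phi+\varepsilon\varpi\,\Phi\tilde{\mathbf J}$. We have $J_a\Phi=\varpi\Phi J_a$, and $\mathrm{Tr}_a[\Xi J_a]=-\varpi\,\mathrm{Tr}_a[J_a\Xi]$ for $\Xi$ of parity $\varpi$. Hence

$$\big(\tau^\sigma\mathcal J-K_\sigma(w,X)\,\mathcal J\tau^\sigma\big)\Phi=-\varpi(\mathbf K+\varepsilon\tilde{\mathbf K})\,\mathrm{Tr}_a[\mathsf M\Phi J_a\mathsf N].\tag{20}$$

The right side vanishes at the roots of the first Bethe Ansatz equation

$$\prod_{j=1}^LK_+(w_j,X)\prod_{m=1}^M\frac{K_-(v_m,X)}{K_+(v_m,X)}=-\varepsilon .\tag{21}$$

Our last assumption is:

(iii) Equation (21) has $2L+4M$ distinct roots, at which $u$ and all its factors $K_\pm$ are finite and non-zero.

We call $v_1,\dots,v_M$ *regular* if (i)–(iii) hold. The roots then form $L+2M$ pairs $X,X^*$.

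Conjugation preserves anticommutators. By (18), the ratio $\{J(X),J(X')\}/(1-K(X)K(X'))$ is therefore the same for all lines. Its denominator vanishes identically in $w$ only for $X'=X^*$, because $Q$ is not a rational function of $\rho$. Summing along the rows gives $\{\mathcal J(X),\mathcal J(X')\}=0$ for roots with $X'\neq X^*$.

For $X'=X^*$, differentiate the identity
$$r^2\Big(u\rho+\frac1{u\rho}\Big)-2\sigma Qr=\frac u\rho+\frac\rho u$$
with respect to $u$. This gives $\{J(X),J(X^*)\}=2u^2Y\partial_u\log K$, and so

$$\{\mathcal J(X),\mathcal J(X^*)\}=2u^2Y\,\partial_u\log(\mathbf K/\tilde{\mathbf K}).\tag{22}$$

This is non-zero because the roots are simple. The operators $\mathcal J$ are thus a complete set of fermion modes on $\mathcal N$.

Choose a set $\mathcal S$ containing one root from each pair. Let $\Phi_{\mathcal S}$ be the vector annihilated by all $\mathcal J(X)$ with $X\in\mathcal S$. These vectors form a basis of $\mathcal N$, and by (20) they are eigenvectors of both $\tau^\pm$. Replacing $X$ by $X^*$ multiplies the eigenvalue by $1/K_\sigma(w,X)$. Hence the eigenvalue is a common factor times $\prod_{X\in\mathcal S}(1-\kappa_\sigma(w,X))$.

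Summing over $\mathcal S$ shows that the common factor is the normalized trace of $\tau^\sigma$ on $\mathcal N$. To compute it, keep in each block only the terms that live on line $a$. This replaces $\mathsf O$ and $\bar{\mathsf O}$ by 1, and $\mathsf E$ by $y'\gamma_a^3\gamma_a^4$, whose eigenvalues are $i\nu y'$ with $\nu=\pm1$. The trace is expressed through

$$g_\sigma^\nu(w,w')=f(w-w')(1+\sigma ss')+\nu y'(s+\sigma s'),$$

$$Z_\sigma(w)=\sum_{\nu=\pm1}\nu^{(1-\varepsilon)/2}\prod_{j=1}^Lg_\sigma^\nu(w,w_j)\prod_{m=1}^Mg_+^{-\nu}(w,v_m)\,g_-^{-\nu}(w,v_m).\tag{23}$$

The eigenvalue of $\tau^++\tau^-$ is

$$\boxed{\;\Lambda(w)=\frac{Z_+(w)\prod\limits_{X\in\mathcal S}\big(1-\kappa_+(w,X)\big)+\vartheta\,Z_-(w)\prod\limits_{X\in\mathcal S}\big(1-\kappa_-(w,X)\big)}{\prod_{m=1}^M\Delta(w,v_m)}\;}\tag{24}$$

The second Bethe Ansatz equation is $\operatorname{Res}_{w=v_m}\Lambda=0$. When its factors are finite and non-zero, it reads

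$$\prod_{X\in\mathcal S}\frac{1-\kappa_+(v_m,X)}{1-\kappa_-(v_m,X)}=-\vartheta\,\frac{\dot Z_-(v_m)}{\dot Z_+(v_m)},\qquad m=1,\dots,M.\tag{25}$$

**Theorem 2.**

(a) For every regular solution of the two Bethe Ansatz equations, $t(w)\Psi(\Phi_{\mathcal S})=\Lambda(w)\Psi(\Phi_{\mathcal S})$.

(b) Let $L\ge2$, and let $\delta_1=\delta_2,\ \delta_3,\ \delta_4$ and the $w_j$ be generic. For all but finitely many $\vartheta$, these vectors include a basis of every sector $N_\uparrow=M$. In particular, (24) gives all $4^L$ eigenvalues.

Part (a) has been proved. For (b) we let $\vartheta\to\infty$, adapting the method of Tarasov and Varchenko [16].

*Step 1: genericity.* The function $\kappa_\sigma(w,X)$ is non-constant in $w$ for every $X$. Indeed, taking $w$ round a zero of $y_3$ reverses $s,\rho,Q$ and fixes $y$. A constant $\kappa_\sigma$ would therefore require $Y=0$ and $y\propto(u\rho+1/(u\rho))/Q$, which fails for generic $\delta_1$.

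The zeros of $K_+(w,\cdot)$ thus move with $w$. Their $u$ coordinates solve a quadratic equation with discriminant proportional to $Gy^2-1-y^4$, so they are generically simple. At these zeros $K_-$ is finite and non-zero unless $QY=0$. Also $K_-(u,Y)=1/K_+(u,-Y)$. So for generic $w_j$, all zeros and poles of the $K_\pm(w_j,\cdot)$ are distinct.

For a set $I$ of $M$ sites put
$$\mathbf K_I=\prod_{j\notin I}K_+(w_j,\cdot)\prod_{j\in I}K_-(w_j,\cdot).$$
Varying one $w_j$ shows that the roots of $\mathbf K_I=-\varepsilon$ generically avoid those zeros and poles, as well as $u=0,\infty$. The $2L$ roots are also distinct. A root $X$ that stayed multiple would satisfy $\partial_wK(w_j,X)=0$ for every $j$, and this confines $(w_1,\dots,w_L)$ to a curve.

Conditions (i) and (ii) hold generically as well. For (ii), the relevant coefficient is $k(1-s^2)^2(1+x_3^4)(1+x_4^4)-4y^2\dot s^2$, which is not identically zero.

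*Step 2: the modes.* Permuting the $w_j$ conjugates $T_a$ by $R$ matrices, so we may take $I$ to be the last $M$ sites. Let $v_m$ be close to $w_{j_m}$, where $j_m=L-M+m$, and put $d_m=v_m-w_{j_m}$.

Then $2L$ roots of (21) are close to the roots of $\mathbf K_I=-\varepsilon$. One further root lies near each zero and each pole of each $K_+(w_{j_m},\cdot)$. Since $\mathbf K_I\neq0,\infty,-\varepsilon$ at such a point, the distances of this root from it and from the corresponding point for $v_m$ are both non-zero multiples of $d_m$. So (iii) holds when all $d_m$ are small and non-zero.

For these pairs of roots, (22) is exactly of order $1/d_m$. Multiply the operator at the root near a pole by $d_m$. All modes are then analytic at $d=0$, with non-degenerate anticommutators. Hence the $\Phi_{\mathcal S}$ extend to an analytic basis at $d=0$.

*Step 3: the limiting vectors.* At $d=0$, the operator $\mathcal B_{b_m}$ puts its up spin exactly on site $j_m$ and acts on the down spins by an invertible product of blocks. So $\Psi$ maps $\mathcal N$ onto the $2^L$-dimensional space with up spins on $I$. Choose $2^L$ sets $\mathcal S$ whose images form a basis of it.

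At $d=0$ we also have $T^-(v_m)=0$, so $\Psi$ intertwines $\tau^-(w)$ with $\mathrm{Tr}\,\mathcal D(w)$. On the image of $\Psi$, the operator $\mathrm{Tr}\,\mathcal D(w_j)$ is invertible for $j\in I$ and zero for $j\notin I$. The chosen vectors for different $I$ are therefore independent. Together they form a basis of the sector, whose dimension is $\binom LM2^L$.

*Step 4: the second Bethe equation.* The operator $\tau^-$ contains the factor $\vartheta\prod_m(w-w_{j_m})/(w-v_m)$. By Step 3, the residue of its eigenvalue at $v_m$ is $\vartheta d_m$ times an analytic function that is non-zero at $d=0$.

The residue of the eigenvalue of $\tau^+$ is also non-zero at $d=0$. To see this, move $b=b_m$ to the front and put $j=j_m$. On $F$, both $\mathcal A_b$ and $\mathcal B_b$ equal an operator on the sites times
$$\mathsf X_b=D_\downarrow R^{++}_{b1}\cdots R^{++}_{b,j-1}\Pi_{bj}.$$
For $\mathcal A_b$ that operator is invertible. The first term of $\mathcal U(\Pi)\Phi$ is therefore an invertible operator applied to
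$$C=\mathrm{Tr}_b[\mathsf X_b\Pi_{ab}\Phi\,\mathsf N_b^+].$$
On the other hand, moving $\mathcal B_b$ to the last place by (11) shows that $\Psi(\Phi)$ is a linear function of $\mathrm{Tr}_b[\mathsf X_b\Phi\,\mathsf N^+_b]$, and hence of $C$. So $\Psi(\Phi_{\mathcal S})\ne0$ implies $C\ne0$, and (15) gives the claim.

The second Bethe equation thus takes the form $d_m=\vartheta^{-1}\phi_m(d)$, with $\phi_m$ analytic and $\phi_m(0)\neq0$. For large $\vartheta$, the implicit function theorem gives a regular solution. Its Bethe vector tends to the vector chosen in Step 3, so these Bethe vectors form a basis.

All conditions involved are algebraic. The set of $\vartheta$ for which such a basis exists is therefore constructible. It contains all large $\vartheta$, so its complement is finite. ∎

**Energies and the isotropic case.** For $w_j=w_0$, the second term of (24) vanishes to order $L$ at $w_0$. For $L\geq2$, the regular solutions thus give the following energies of (7):

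$$E=\frac{d}{dw}\log\frac{Z_+(w)\prod_{X\in\mathcal S}(1-\kappa_+(w,X))}{\prod_m\Delta(w,v_m)}\bigg|_{w=w_0}-\frac{iL}2\sum_\alpha\dot\lambda_\alpha .\tag{26}$$

For $\delta_3=\delta_4$ we have $\rho=1$, and the curve splits into two rational components $u=\pm i$. Put $s=e^{2i\mu}$ and define $h$ as in (8). Then (19) is solved by $\kappa_\sigma=\pm y\tanh(\chi-\sigma h)$, where $\chi$ is a coordinate on the component.

The derivation of (a) goes through with $u^2Y\partial_u$ replaced by $-\partial_\chi$ on the component $u=i$. A continuous twist $D_\downarrow=e^{\varphi\gamma^3\gamma^4}$ is now allowed. It gives $\varepsilon=e^{\pm2i\varphi}$ in (21) and the weight $e^{i\nu\varphi}$ in (23).

With all shifts equal, this is the twisted inhomogeneous model of [4]. If moreover $\mu_j=0$, put $e^{2\chi}=ie^{iq}$, and let $\ell_m$ be the value of $i\cosh2h\cot2\mu$ at $v_m$. On the component $u=i$, equation (21) becomes the Lieb-Wu equation

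$$(ie^{iq})^L=-\varepsilon^{-1}\prod_{m=1}^M\frac{\sin q-\ell_m+iU/4}{\sin q-\ell_m-iU/4}.$$

## 4 Conclusion

We have embedded Shastry's $R$ matrix in a family with three more parameters. For the members with $\delta_1=\delta_2$, equations (21), (24) and (25) give the spectrum of the inhomogeneous twisted transfer matrix, and they are complete for generic parameters. The down spins form an anisotropic free-fermion layer, and the charge rapidities move from a rational curve to an elliptic one.

Two questions remain open. When all four shifts differ, we have proved integrability but have not found the spectrum. For the homogeneous chain, part (a) of Theorem 2 applies, but we have not shown that regular solutions exhaust the spectrum. The subfamily $\delta_1=\delta_2$, $\delta_3=\delta_4$ conserves two particle numbers and may be equivalent to a model of [8, 9], so we claim no novelty for it.
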